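\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ul}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

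\title[Contraction Semigroups by Duality and Counting]{Contraction Semigroups on Metric Graphs\\ by Duality and Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34B45, 47D06, 47B44}
\keywords{Metric graphs, m-accretive operators, adjoint boundary conditions, Feller semigroups}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kostrykin, Potthoff, and Schrader on m-accretive and m-dissipative Laplace operators on metric graphs. It consists of an integration by parts for the adjoint operator and a dimension count, and it also yields Hussein's necessary and sufficient condition. Together with the maximum principle, the same count gives their criteria for continuity, positivity, and the Feller property on every finite graph, with two necessary corrections.
\end{abstract}

\maketitle

\section{Introduction}

A metric graph is obtained by gluing finitely many compact intervals and half-lines at their endpoints. The second derivative along the edges becomes a Laplace operator $\Delta(A,B)$ once boundary conditions $A\ul\psi+B\ul\psi'=0$ are imposed. Such operators describe waves and diffusion in networks \cite{Kuchment}, and they generate Markov processes on graphs \cite{FW}, \cite{KPS2}. One would therefore like to read off from the matrices $A$ and $B$ whether the heat semigroup exists and is contractive.

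Kostrykin, Potthoff, and Schrader \cite[Theorems 2.3--2.5]{KPS} showed that every m-accretive Laplace operator is given by a pair $(A,B)$ of maximal rank, that for such a pair $\Re(AB^\dagger)\le0$ implies m-accretivity, and that $\Im(AB^\dagger)\le0$ characterizes m-dissipativity. We refer to these statements together as the main theorem. Their proof transfers the sign of $AB^\dagger$ to the boundary form on $\Ker(A,B)$, using a formula for the projection onto this kernel and a lemma on pairs of projections of index zero. Maximality is then obtained from a secular equation.

Hussein \cite{Hussein} later found the exact condition for m-accretivity. His proof passes through a normal form of $(A,B)$, the associated sectorial form and its real part, and the eigenvalue count of Behrndt and Luger \cite{BL}. He notes that the condition also follows from the extension theory of \cite{DMT}. Similarly, the dissipative case can be deduced from the parametrization of extensions by contractions in \cite{Kochubei}.

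Our aim is to prove the main theorem without these tools. We never examine the boundary form on $\Ker(A,B)$. The boundary values of the \emph{adjoint} operator are the pairs $(B^\dagger\xi,-A^\dagger\xi)$, and for them integration by parts gives
\[
\langle\psi,-\psi''\rangle=\|\psi'\|^2-\langle AB^\dagger\xi,\xi\rangle .
\]
Thus $\Re(AB^\dagger)\le0$ makes the adjoint accretive, a dimension count makes it maximal, and the adjoint of an m-accretive operator is m-accretive. The same identity gives the dissipative case and Hussein's condition.

The count also works in spaces of continuous functions. With the maximum principle it yields the remaining principal results of \cite{KPS}, namely Theorems 2.9, 2.10, and 6.1 on continuity, positivity, and Feller semigroups. It replaces the classification of continuous boundary conditions, the Green's matrix, and the expansion over walks used there. These three theorems need a correction as printed, which is explained in Remark \ref{rem:corr}. The main theorem needs none.

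Section \ref{sec:main} contains the notation and the statements. The main theorem is proved in Section \ref{sec:accr}. Section \ref{sec:pos} treats continuity and positivity, and Section \ref{sec:Feller} treats Feller semigroups.

The ingredients are known, and the simplification lies in the way they are combined. The closest work is that of Kurula and Zwart on extensions of skew-symmetric operators. They identify the analogous matrix inequality with dissipativity of the adjoint \cite[Theorem 2.3]{KZ}. To get generation from the inequality, however, they use a Cayley transform and the parametrization of all maximal dissipative extensions \cite[Theorem 2.5]{KZ}. Adjoint boundary conditions on graphs are computed in \cite{KPS} and \cite{HKS}. In Hilbert space, testing maximality by a dimension is classical, see \cite{CP}, \cite{Fischbacher}. Lemma \ref{lem:Cayley}, which serves only to restate the hypothesis, is a shortened form of the computations in \cite[Lemma 3.4]{KPS} and \cite[Lemma 2.4]{KZ}.

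The use of the maximum principle to study boundary conditions is also classical, see \cite{Wentzell} and, for generation theorems on networks, \cite{Lumer}, \cite{FW}. Feller semigroups with the more general Wentzell conditions, which we do not consider, are described in \cite{KPS2} and \cite{BP}.

\section{Boundary Conditions. Main Results}\label{sec:main}

Let $\cG$ be a finite metric graph with vertex set $V$. Each internal edge $i\in\cI$ is an interval $I_i=[0,a_i]$, and each external edge $e\in\cE$ is a half-line $I_e=[0,\infty)$. Tadpoles and multiple edges are allowed, but isolated vertices are not. The endpoints of these intervals will be called \emph{ends}. Their number is
\[
n=|\cE|+2|\cI|.
\]
For an end $s$, let $x_s$ be the distance from $s$ within its interval. We write $\ul\psi_s$ for the value of a function $\psi$ at $s$ and $\ul\psi'_s$ for its derivative there with respect to $x_s$. This defines vectors $\ul\psi,\ul\psi'$ in $\cK=\C^n$, and we put $[\psi]=(\ul\psi,\ul\psi')$. Inner products are linear in the second argument. For a matrix $C$ we write $\Re C=(C+C^\dagger)/2$ and $\Im C=(C-C^\dagger)/2\ii$.

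Let $\cH=\bigoplus_jL^2(I_j)$ and $\cD=\bigoplus_jH^2(I_j)$. The map $\psi\mapsto[\psi]$ takes $\cD$ onto $\cK\oplus\cK$, and its kernel is denoted by $\cD^0$. For a subspace $\cM\subset\cK\oplus\cK$, let $\Delta(\cM)$ be the operator $\psi\mapsto\psi''$ on $\{\psi\in\cD\mid[\psi]\in\cM\}$. The minimal operator $\Delta^0=\Delta(\{0\})$ is symmetric, and its adjoint is the second derivative on $\cD$. For $n\times n$ matrices $A,B$ put
\[
\cM(A,B)=\{(\chi_1,\chi_2)\mid A\chi_1+B\chi_2=0\},\qquad \Delta(A,B)=\Delta(\cM(A,B)).
\]
Two pairs are \emph{equivalent} if they define the same subspace.

\begin{assumption}\label{ass}
The $n\times2n$ matrix $(A,B)$ has rank $n$. Equivalently, $\Ker A^\dagger\cap\Ker B^\dagger=\{0\}$.
\end{assumption}

The subspaces $\cM(A,B)$ given by such pairs are exactly the subspaces of dimension $n$. We also put
\[
\fS(\sk)=-(A+\ii\sk B)^{-1}(A-\ii\sk B).
\]
The statement that $\fS(\sk)$ is a contraction includes the existence of the inverse.

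An operator $T$ in $\cH$ is \emph{accretive} if $\Re\langle\psi,T\psi\rangle\ge0$ on its domain. It is \emph{m-accretive} if, in addition, it is densely defined and has no proper accretive extension. It is \emph{(m-)dissipative} if $-\ii T$ is (m-)accretive. Here is the main theorem.

\begin{theorem}[{\cite[Theorems 2.3--2.5]{KPS}}]\label{thm:main}
\leavevmode
\begin{itemize}
\item[(a)] Every m-accretive extension $T$ of $-\Delta^0$ satisfies $\dim(\Dom T/\cD^0)=n$. In particular, if $\Dom T\subset\cD$, so that boundary values are defined, then $\{[\psi]\mid\psi\in\Dom T\}=\cM(A,B)$ for a pair satisfying Assumption \ref{ass}.
\item[(b)] If $(A,B)$ satisfies Assumption \ref{ass} and $\Re(AB^\dagger)\le0$, then $-\Delta(A,B)$ is m-accretive.
\item[(c)] An extension of $-\Delta^0$ is m-dissipative if and only if it equals $-\Delta(A,B)$ for a pair satisfying Assumption \ref{ass} and $\Im(AB^\dagger)\le0$.
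\item[(d)] Let Assumption \ref{ass} hold, and let $\varkappa,\sk>0$ be arbitrary. Then $\Re(AB^\dagger)\le0$ if and only if $\fS(\ii\varkappa)$ is a contraction, and $\Im(AB^\dagger)\le0$ if and only if $\fS(-\sk)$ is a contraction.
\end{itemize}
\end{theorem}

The proof also gives the sharp form of (b). Denote the two ends of $i\in\cI$ by $i^\pm$, and define a matrix $L\ge0$ by
\[
\langle\chi,L\chi\rangle=\sum_{i\in\cI}a_i^{-1}|\chi_{i^+}-\chi_{i^-}|^2,\qquad\chi\in\cK .
\]

\begin{theorem}[{\cite[Theorem 4.2]{Hussein}}]\label{thm:sharp}
Under Assumption \ref{ass}, the operator $-\Delta(A,B)$ is m-accretive if and only if $\Re(AB^\dagger)\le BLB^\dagger$.
\end{theorem}

\subsection{Conditions at a Vertex}

Let $S_v$ be the set of ends attached to $v\in V$, and put $\cL_v=\C^{S_v}$ and $h_v=(1,\dots,1)^T\in\cL_v$. Boundary conditions are \emph{local} if $\cM(A,B)=\bigoplus_v\cM_v$ with $\cM_v\subset\cL_v\oplus\cL_v$ and $\dim\cM_v=|S_v|$. An example is
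\begin{equation}\label{eq:vertex}
\psi\text{ is continuous at }v,\qquad\sum_{s\in S_v}p_s\,\ul\psi'_s=\gamma_v\,\psi(v),\qquad v\in V,
\end{equation}
where $\gamma_v\in\C$, $p_v=(p_s)_{s\in S_v}\in\cL_v$, and \emph{it is always understood that} $(\gamma_v,p_v)\ne0$. The case $p_v=0$ is the Dirichlet condition. We write $p_v\succcurlyeq0$ if $p_s\ge0$ for all $s\in S_v$.

\begin{theorem}\label{thm:delta}
Let $(A,B)$ be given by \eqref{eq:vertex}, where at each vertex either $p_v=0$, or $p_v=h_v$ and $\Re\gamma_v\ge0$. Then $\Delta(A,B)$ generates a strongly continuous contraction semigroup on $\cH$, and $\e^{t\Delta(A,B)}f$ is continuous on $\cG$ for all $f\in\cH$ and $t>0$. The semigroup preserves positivity if and only if $\gamma_v$ is real at every vertex with $p_v=h_v$.
\end{theorem}

For $V_0\subset V$, let $\cC_0(\cG\setminus V_0)$ be the space of continuous complex functions on $\cG$ which vanish on $V_0$ and at infinity, with the supremum norm. A \emph{Feller semigroup} on this space is a strongly continuous semigroup of positivity preserving contractions. For $X=\cC_0(\cG\setminus V_0)$ or $X=\cH$ put
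\[
\cD_X=\{\psi\in X\mid\psi''\in X\},\qquad\cD_X^0=\{\psi\in\cD_X\mid[\psi]=0\},
\]
where $\psi''$ is the distributional derivative on the open edges. Thus $\cD_\cH=\cD$. Let $\Delta_X(A,B)$ be the second derivative on $\{\psi\in\cD_X\mid[\psi]\in\cM(A,B)\}$.

\begin{theorem}\label{thm:Feller}
Let $X=\cC_0(\cG\setminus V_0)$, and let $(A,B)$ be local. Then $\Delta_X(A,B)$ generates a Feller semigroup if and only if the boundary conditions are equivalent to \eqref{eq:vertex} with $\gamma_v\ge0$ and $p_v\succcurlyeq0$ for all $v$, and with $p_v=0$ exactly for $v\in V_0$.
\end{theorem}

In \cite{KPS} such a characterization is given for graphs without internal edges (Theorem 2.10). For graphs without tadpoles, Theorem 6.1 there gives sufficiency when each $p_v$ is strictly positive or zero.

\begin{remark}
The vertex conditions appear in \cite{KPS} in two matrix forms. The rows of the second form are the equations \eqref{eq:vertex}. The first form is
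\[
A_v=1+\alpha_v\|h_v\|^{-2}h_v\langle h_v,\cdot\rangle,\qquad B_v=h_v\langle g_v,\cdot\rangle,\qquad\alpha_v\in\{0,-1\}.
\]
Taking components orthogonal and parallel to $h_v$ turns it into \eqref{eq:vertex} with $(\gamma_v,p_v)=(1+\alpha_v,-\overline{g_v})$. Since $(\gamma_v,p_v)$ matters only up to a nonzero factor, the two forms are equivalent. The case $-g_v\succcurlyeq0$ corresponds to $\gamma_v\ge0$, $p_v\succcurlyeq0$. The case $g_v=ch_v$ with $c\ne0$ corresponds to $p_v=h_v$, $\gamma_v=-(1+\alpha_v)/\overline c$.
\end{remark}

\begin{remark}\label{rem:corr}
Theorems \ref{thm:delta} and \ref{thm:Feller} correct \cite{KPS} in two places. First, Theorem 2.9 there asserts positivity for nonreal $\gamma_v$ as well. This fails for the half-line with $\psi'(0)=\ii\psi(0)$, because the generator of a positivity preserving semigroup has a domain invariant under complex conjugation. Second, Theorems 2.10 and 6.1 there admit Dirichlet vertices while working in $\cC_0(\cG)$. The domain is then not dense, so there is no strongly continuous semigroup. These vertices have to be removed from the graph, which is the purpose of $V_0$. For the half-line this is well known, see \cite[Section 1.2]{BP}.
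\end{remark}

\section{Accretive and Dissipative Extensions}\label{sec:accr}

In this section we prove Theorems \ref{thm:main} and \ref{thm:sharp}. We use the following standard facts about a densely defined accretive operator $T$, see \cite{Phillips} and \cite[Section V.3.10]{Kato}. The operator $1+T$ is injective. It is surjective if and only if $T$ is m-accretive. In that case $T^\dagger$ is m-accretive too, and $-T$ generates a strongly continuous contraction semigroup.

The first lemma is the dimension count. In this section only $X=\cH$ is needed.

\begin{lemma}\label{lem:count}
Let $X$ be $\cH$ or $\cC_0(\cG\setminus V_0)$, and let $T$ be an operator in $X$ which extends $\psi\mapsto-\psi''$ on $\cD^0_X$. Let $\lambda\in\C\setminus(-\infty,0]$ be such that $\lambda+T$ is injective. Then $\lambda+T$ is surjective if and only if $\dim(\Dom T/\cD_X^0)=n$.
\end{lemma}

\begin{proof}
Write $\lambda=\varkappa^2$ with $\Re\varkappa>0$. For each end $s$, let $m_s(f)$ be the integral of $\e^{-\varkappa x_s}f$ over the edge of $s$. These $n$ functionals on $X$ are linearly independent, since the exponentials are. They vanish on $R=(\lambda+T)\cD_X^0$, by two integrations by parts. Conversely, for $f\in X$ the function
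\[
\psi_j(x)=\frac1{2\varkappa}\int_{I_j}\e^{-\varkappa|x-y|}f_j(y)\,dy
\]
satisfies $\lambda\psi-\psi''=f$ and $\varkappa\ul\psi_s=\ul\psi'_s=m_s(f)/2$. Convolution with an integrable kernel preserves square integrability, and it preserves decay at infinity. Hence, if all $m_s(f)$ vanish, then $\psi\in\cD_X^0$ and $f\in R$.

It follows that $\dim X/R=n$. The operator $\lambda+T$ induces an injection of $\Dom T/\cD_X^0$ into $X/R$, which is surjective exactly when $\lambda+T$ is.
\end{proof}

For $\psi,\varphi\in\cD$, integration by parts gives
\begin{equation}\label{eq:parts}
\langle\psi,-\varphi''\rangle=\langle\psi',\varphi'\rangle+\langle\ul\psi,\ul\varphi'\rangle .
\end{equation}
For a pair $(A,B)$ satisfying Assumption \ref{ass}, consider the $n$-dimensional subspace
\[
\cM_*=\{(B^\dagger\xi,-A^\dagger\xi)\mid\xi\in\cK\}.
\]

\begin{lemma}\label{lem:dual}
Let $\omega\in\{1,\ii\}$. Under Assumption \ref{ass}, the operator $-\overline\omega\Delta(A,B)$ is m-accretive if and only if $-\omega\Delta(\cM_*)$ is accretive.
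\end{lemma}

\begin{proof}
If $\psi,\varphi\in\cD$ and $[\psi]=(B^\dagger\xi,-A^\dagger\xi)$, then \eqref{eq:parts} gives
\[
\langle\psi'',\varphi\rangle-\langle\psi,\varphi''\rangle=\langle\xi,A\ul\varphi+B\ul\varphi'\rangle .
\]
Since $\Delta(\cM_*)^\dagger\subset(\Delta^0)^\dagger$, this shows that $\Delta(\cM_*)^\dagger=\Delta(A,B)$.

If $-\omega\Delta(\cM_*)$ is accretive, then $1-\omega\Delta(\cM_*)=\omega(\overline\omega-\Delta(\cM_*))$ is injective, and hence surjective by Lemma \ref{lem:count}. So $-\omega\Delta(\cM_*)$ is m-accretive, and so is its adjoint $-\overline\omega\Delta(A,B)$. Conversely, if $-\overline\omega\Delta(A,B)$ is m-accretive, then its adjoint is an accretive extension of $-\omega\Delta(\cM_*)$.
\end{proof}

The last lemma is used only for part (d).

\begin{lemma}\label{lem:Cayley}
Let $z\in\C\setminus\{0\}$. Under Assumption \ref{ass}, $\Re(\overline zAB^\dagger)\le0$ if and only if $\fS(\ii z)$ is a contraction.
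\end{lemma}

\begin{proof}
The matrices $C_\pm=A\pm zB$ satisfy
\[
C_\pm C_\pm^\dagger=\bigl(AA^\dagger+|z|^2BB^\dagger\bigr)\pm2\Re(\overline zAB^\dagger),
\]
and the first summand is positive definite. So either condition implies that $C_-$ is invertible. Then $\fS=\fS(\ii z)=-C_-^{-1}C_+$ satisfies $C_-(\fS\fS^\dagger-1)C_-^\dagger=4\Re(\overline zAB^\dagger)$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is Lemma \ref{lem:count} with $\lambda=1$. Part (d) is Lemma \ref{lem:Cayley} with $z=\varkappa$ and $z=\ii\sk$.

If $\psi\in\cD$ and $[\psi]=(B^\dagger\xi,-A^\dagger\xi)$, then by \eqref{eq:parts}
\begin{equation}\label{eq:key}
\langle\psi,-\psi''\rangle=\|\psi'\|^2-\langle\xi,\Re(AB^\dagger)\xi\rangle+\ii\langle\xi,\Im(AB^\dagger)\xi\rangle .
\end{equation}
Taking real parts and using Lemma \ref{lem:dual} with $\omega=1$, we obtain (b). Taking imaginary parts and $\omega=\ii$, we see that under Assumption \ref{ass} the operator $-\Delta(A,B)$ is m-dissipative if and only if $\Im(AB^\dagger)\le0$.

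To finish (c), let $T$ be any m-dissipative extension of $-\Delta^0$. We recall the classical argument that $T\subset-(\Delta^0)^\dagger$. The Hermitian form $q(\varphi,\psi)=(\langle\varphi,T\psi\rangle-\langle T\varphi,\psi\rangle)/2\ii$ is nonnegative on $\Dom T$, and $q(\varphi,\varphi)=0$ for $\varphi\in\cD^0$. By the Cauchy--Schwarz inequality, $q(\varphi,\psi)=0$ for all $\varphi\in\cD^0$ and $\psi\in\Dom T$, which is the stated inclusion. Hence $T=-\Delta(\cM)$ for some subspace $\cM$. Since $\ii+T=\ii(1-\ii T)$ is bijective, Lemma \ref{lem:count} gives $\dim\cM=n$. So $T=-\Delta(A,B)$ for a pair satisfying Assumption \ref{ass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The orthogonal complement of $\{\varphi'\mid\varphi\in\cD^0\}$ in $\cH$ consists of the functions which are constant on each edge, and hence zero on the external ones. Projecting $\psi'$ onto this complement, we find for $\psi\in\cD$ that
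\[
\inf_{\varphi\in\cD^0}\|\psi'+\varphi'\|^2=\sum_{i\in\cI}\frac1{a_i}\Bigl|\int_0^{a_i}\psi_i'(x)\,dx\Bigr|^2=\langle\ul\psi,L\ul\psi\rangle .
\]
So for fixed $\xi$ the infimum of the real part of \eqref{eq:key} is $\langle\xi,(BLB^\dagger-\Re(AB^\dagger))\xi\rangle$. Now apply Lemma \ref{lem:dual} with $\omega=1$.
\end{proof}

\section{Continuity and Positivity}\label{sec:pos}

Two more standard results are needed from here on.

The first is the Hille--Yosida theorem \cite[Theorem II.3.5, Corollary III.5.5]{EN}. An operator $G$ in a Banach space generates a strongly continuous contraction semigroup if and only if it is densely defined and, for every $\lambda>0$, the operator $\lambda-G$ is bijective with $\|(\lambda-G)^{-1}\|\le1/\lambda$. In that case $\e^{tG}f=\lim_{k\to\infty}(1-tG/k)^{-k}f$, so the semigroup preserves positivity if these resolvents do.

The second is \cite[Theorem IX.1.24]{Kato}. If $T$ is m-accretive and, for some constant $C$,
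\begin{equation}\label{eq:sector}
|\Im\langle\psi,T\psi\rangle|\le C\Re\langle\psi,(1+T)\psi\rangle,\qquad\psi\in\Dom T,
\end{equation}
then $\e^{-tT}$ is a holomorphic semigroup. In particular, it maps $\cH$ into $\Dom T$ for $t>0$.

We begin with the maximum principle.

\begin{lemma}\label{lem:max}
Let $\gamma_v\ge0$ and $p_v\succcurlyeq0$ for all $v$. Let $\psi\in\cC_0(\cG)$ be of class $C^2$ on each closed interval $I_j$ and satisfy \eqref{eq:vertex}. Put $f=\lambda\psi-\psi''$ with $\lambda>0$. Then $\lambda\|\psi\|_\infty\le\|f\|_\infty$, and $f\ge0$ implies $\psi\ge0$.
\end{lemma}

\begin{proof}
For $|\theta|=1$, the function $u=\Re(\theta\psi)$ also satisfies \eqref{eq:vertex}. Suppose that $u$ takes a positive value, and let $x$ be a point where it is maximal. We claim that $u''(x)\le0$ along some edge at $x$. This is clear unless $x$ is a vertex $v$. In that case $\ul u'_s\le0$ for all $s\in S_v$, so
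\[
0\ge\sum_{s\in S_v}p_s\ul u'_s=\gamma_vu(v)\ge0 .
\]
Hence $\gamma_v=0$, and therefore some $p_s$ is positive. At this end $\ul u'_s=0$, and Taylor's formula proves the claim.

It follows that $\lambda\Re(\theta\psi)\le\max\{0,\sup\Re(\theta f)\}$ on $\cG$. Letting $\theta$ vary gives the norm estimate. The choices $\theta=-1,\pm\ii$ give the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delta}]
Put $T=-\Delta(A,B)$. By \eqref{eq:parts},
\[
\langle\psi,T\psi\rangle=\|\psi'\|^2+\sum_{v:\,p_v=h_v}\gamma_v|\psi(v)|^2,\qquad\psi\in\Dom T .
\]
So $T$ is accretive, and it is m-accretive by Lemma \ref{lem:count}. The Sobolev inequality $|\psi(v)|^2\le c(\|\psi\|^2+\|\psi'\|^2)$ gives \eqref{eq:sector}. Hence for $t>0$ the function $\e^{-tT}f$ lies in $\Dom T$, and so it is continuous on $\cG$.

Suppose that the $\gamma_v$ in the sum are real, and normalize $\gamma_v=1$ at the Dirichlet vertices. Let $\lambda>0$, and let $f\ge0$ be continuous with compact support. Then $\psi=(\lambda+T)^{-1}f$ lies in $\cC_0(\cG)$, and $\psi''=\lambda\psi-f$ is continuous. By Lemma \ref{lem:max}, $\psi\ge0$. Such $f$ are dense in the positive cone of $\cH$, so the resolvents, and with them the semigroup, preserve positivity.

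Conversely, a positivity preserving semigroup commutes with complex conjugation, so $\Dom T$ is invariant under conjugation. If $p_v=h_v$, choose $\psi\in\Dom T$ with $\psi(v)=1$. Comparing \eqref{eq:vertex} for $\psi$ and $\overline\psi$ gives $\gamma_v=\overline{\gamma_v}$.
\end{proof}

\section{Generators of Feller Semigroups}\label{sec:Feller}

In this section $X=\cC_0(\cG\setminus V_0)$, $\cM=\cM(A,B)$, and $G=\Delta_X(A,B)$. Both directions of Theorem \ref{thm:Feller} use one family of test functions.

Let $\varepsilon>0$ be less than half the length of every internal edge. Let $\eta\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$, and supported in $[0,\varepsilon)$. For $v\in V$, $c\in\C$, and $y\in\cL_v$ define
\[
\varphi_{v,c,y}=\eta(x_s)\,(c+y_sx_s+cx_s^2)\qquad\text{where }x_s<\varepsilon,\ s\in S_v,
\]
and $\varphi_{v,c,y}=0$ elsewhere. At each end $s\in S_v$ this function has value $c$, derivative $y_s$, and second derivative $2c$. So it belongs to $\cD_X$, provided that $c=0$ when $v\in V_0$. The boundary values of $\cD_X$ therefore form the space $\cW=\bigoplus_v\cW_v$, where $\cW_v=\{0\}\oplus\cL_v$ for $v\in V_0$ and $\cW_v=\C h_v\oplus\cL_v$ otherwise. Consequently
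\begin{equation}\label{eq:quot}
\Dom G/\cD_X^0\cong\cM\cap\cW .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Feller}]
\emph{Sufficiency.} Here $\cM\subset\cW$, so the space \eqref{eq:quot} has dimension $n$. For $\lambda>0$, the operator $\lambda-G$ is injective by Lemma \ref{lem:max}, and hence bijective by Lemma \ref{lem:count}. By Lemma \ref{lem:max} again, its inverse preserves positivity and has norm at most $1/\lambda$.

The domain of $G$ contains the smooth functions with compact support in the open edges, so its closure contains $\cC_0(\cG\setminus V)$. For $v\notin V_0$ we have $p_v\ne0$, so we can choose $y$ with $\sum_sp_sy_s=\gamma_v$. Then $\varphi_{v,1,y}$ lies in $\Dom G$, equals $1$ at $v$, and vanishes at the other vertices. Thus $\Dom G$ is dense in $X$, and the Hille--Yosida theorem applies.

\emph{Necessity.} Since $1-G$ is bijective, Lemma \ref{lem:count} and \eqref{eq:quot} give $\dim(\cM\cap\cW)=n$, that is, $\cM\subset\cW$. For $v\in V_0$, comparing dimensions gives $\cM_v=\cW_v$, which is the Dirichlet condition.

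For $v\notin V_0$, the space $\cM_v$ is a hyperplane in $\cW_v$, so it is given by \eqref{eq:vertex} with complex coefficients. As $\Dom G$ is dense, $p_v\ne0$, and we normalize $p_r=1$ for some $r\in S_v$. The semigroup commutes with complex conjugation, so $\cM_v$ is invariant under conjugation. Hence the normalized coefficients are real.

Suppose that $\gamma_v<0$ or that some $p_s<0$. Consider the function $y\mapsto\sum_sp_sy_s-\gamma_v$ on the connected set of vectors whose components are all negative. It is negative as $y_r\to-\infty$. It is positive near $y=0$ if $\gamma_v<0$, and as $y_s\to-\infty$ if $p_s<0$. So it has a zero $y$ in this set, and $\varphi=\varphi_{v,1,y}$ belongs to $\Dom G$. For small $\varepsilon$ we have $0\le\varphi\le1$. But
\[
(\e^{tG}\varphi)(v)=\varphi(v)+t\varphi''(v)+o(t)=1+2t+o(t)\qquad\text{as }t\downarrow0,
\]
which is impossible for a contraction semigroup. Hence $\gamma_v\ge0$ and $p_v\succcurlyeq0$.
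\end{proof}

\end{document}
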